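\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\tA}{\mathbb A}
\newcommand{\tD}{\mathbb D}
\newcommand{\tE}{\mathbb E}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}

\title[BV structures beyond the semisimple case]{Batalin-Vilkovisky structures beyond semisimple Nakayama automorphisms: a complete answer in finite representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lambre, Zhou and Zimmermann, and of Volkov, a Frobenius algebra has Batalin-Vilkovisky Hochschild cohomology if its Nakayama automorphism is semisimple. We extend this theorem to graded algebras having a suitable bimodule syzygy. We then determine exactly when its conclusion holds for a representation-finite self-injective algebra over an algebraically closed field. It fails only for the types $(\tD_{2m},1,2)$ in characteristic two, and $(\tD_4,1,3)$ and $(\tD_4,3s,3)$ in characteristic three. The smallest of our counterexamples have dimension $14$.
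\end{abstract}

\maketitle

\section*{Introduction}

The Hochschild cohomology $HH^*(A)$ of an algebra $A$ over a field $k$ is a Gerstenhaber algebra. It is called Batalin-Vilkovisky (BV) when its bracket measures how far some square zero operator of degree $-1$ is from being a derivation. Tradler \cite{Tr} constructed such an operator for symmetric algebras. Eu and Schedler \cite{ES} did so for the stable Hochschild cohomology of periodic Calabi-Yau Frobenius algebras. Lambre, Zhou and Zimmermann \cite[Theorem 0.1]{LZZ} proved that $HH^*(A)$ is BV for every Frobenius algebra with semisimple Nakayama automorphism; see also the independent work of Volkov \cite{Vo}.

In positive characteristic, semisimplicity already fails for many representation-finite algebras, and \cite{LZZ} asks what happens for one of them, a Nakayama algebra. Bian, Itagaki, Kou, Lyu and Zhou \cite{BIKLZ} recently showed that all self-injective Nakayama algebras have BV Hochschild cohomology. We settle the question for every representation-finite self-injective algebra.

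Let $A$ be such an algebra over an algebraically closed field, connected and not simple. Its stable Auslander-Reiten quiver is $\Z Q/\langle\sigma\tau^{-i}\rangle$, where $Q$ is a Dynkin graph with Coxeter number $h$ and $\sigma$ is an automorphism of finite order $t$. The \emph{type} of $A$ is $(Q,i/(h-1),t)$. Nakayama algebras account for the types $(\tA_r,s/r,1)$.

\begin{Thm}\label{main}
Let $k$ be algebraically closed of characteristic $p\geq0$, and let $A$ be a connected, non-simple, representation-finite self-injective $k$-algebra. The Gerstenhaber algebra $HH^*(A)$ is a BV algebra if and only if neither of the following holds:
\begin{itemize}
\item[(i)] $p=2$ and $A$ has type $(\tD_{2m},1,2)$ with $m\geq2$;
\item[(ii)] $p=3$ and $A$ has type $(\tD_4,s,3)$ with $s=1$ or $3\mid s$.
\end{itemize}
In cases (i) and (ii) no operator generates the bracket, whether of square zero or not.
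\end{Thm}

One ingredient holds over any field and in any representation type. We write $D$ for the linear dual and $A_\theta$ for the bimodule $A$ with right action twisted by $\theta$.

\begin{Thm}\label{general}
Let $A$ be a Frobenius algebra with $\Omega^d_{A^e}(A)\cong D(A_\theta)$ for some $d\geq0$ and some semisimple automorphism $\theta$. If $d>0$, assume in addition:
\begin{itemize}
\item[(G)] $A=A_0\oplus\dots\oplus A_\ell$ is graded, $\ell>0$, $A_0$ is a product of copies of $k$, $A_\ell$ is the socle, and both $\theta$ and the isomorphism are homogeneous;
\item[(N)] the Nakayama permutation has no fixed point.
\end{itemize}
Then $HH^*(A)$ is a BV algebra.
\end{Thm}

The case $d=0$ is the theorem of \cite{LZZ}. For $d>0$ the Nakayama automorphism need not be semisimple. Condition (N) cannot be omitted (Example~\ref{small}). In every odd characteristic the positive part of Theorem~\ref{main} fails for some algebra of domestic type (Example~\ref{domestic}).

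Section 1 gives an obstruction to BV operators and a way of constructing them. Section 2 proves Theorem~\ref{general}. Section 3 studies Hochschild cohomology through a universal cover. Theorem~\ref{main} is proved in Section 4, and Section 5 contains the examples.

\begin{Rem}
Theorem~\ref{general} combines the use of a syzygy in \cite{ES} with the twisted calculus of \cite{KK,LZZ} and Lambre's duality argument \cite{La}. Brackets for the types $(\tD_r,s,1)$ were computed in \cite{Vo}, where the Euler class used below already appears. The ring structures in finite type are the subject of a long series of papers; see \cite{Ka} and its references. For a negative answer among general Frobenius algebras, \cite{BIKLZ} refers to work of Herscovich and Li \cite{HL} on a representation-infinite algebra. Our proofs use none of these computations, and they include a short new proof for Nakayama algebras.
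\end{Rem}

Paths and morphisms are composed from left to right.

\section{Gerstenhaber algebras with an Euler class}

\subsection{Generators and singular weights}

Let $H$ be a Gerstenhaber algebra, with the signs of \cite{LZZ}. For a linear map $\Delta$ of degree $-1$ put
$$\Phi(a,b)=\Delta(ab)-\Delta(a)b-(-1)^{|a|}a\Delta(b)+(-1)^{|a|}[a,b].$$
Then $\Phi(b,a)=\pm\Phi(a,b)$. We call $\Delta$ a \emph{generator} if $\Phi=0$, and a \emph{BV operator} if also $\Delta^2=0$.

Suppose now that $H=HH^*(A)$, where $A$ is finite dimensional and has a $\Z$-grading called \emph{weight}. Write $H^d_n$ for the part of degree $d$ and weight $n$. Multiplication by the weight is a derivation of $A$. Its class $e\in H^1_0$, the \emph{Euler class}, satisfies
$$e^2=0,\qquad [e,a]=na\quad(a\in H_n).$$
Indeed $e\cup e$ is, up to sign, the coboundary of $x\mapsto\binom{\mathrm{wt}\,x}{2}x$. We call $n$ \emph{regular} if the complex $(H_n,e\cdot)$ is exact, and \emph{singular} otherwise.

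\begin{Lem}\label{obstruction}
If $H^0_0=k$ and $H$ has a generator, then all singular weights have the same image in $k$.
\end{Lem}

\begin{proof}
The weight zero component $\Delta$ of a generator is again a generator, and $c=\Delta(e)$ is a scalar. The equation $\Phi(e,a)=0$ reads
\begin{equation}\label{homotopy}
\Delta(ea)+e\Delta(a)=(n+c)a\qquad(a\in H_n).
\end{equation}
Hence $n$ is regular unless $n+c=0$ in $k$.
\end{proof}

\begin{Lem}\label{construction}
\begin{enumerate}
\item If a linear map $\Delta$ of degree $-1$ satisfies \eqref{homotopy} for some $c\in k$, then $\Phi(ea,b)=-e\Phi(a,b)$.
\item Suppose that $H=H'\oplus eH'$, where $H'$ is a bigraded subalgebra with zero bracket on which $e$ is injective. For every $c\in k$, the formulas $\Delta(a)=0$ and $\Delta(ea)=(n+c)a$, for $a\in H'_n$, define a BV operator.
\end{enumerate}
The same holds for the subalgebra $H_{\leq0}$ of non-positive weights.
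\end{Lem}

\begin{proof}
For $b\in H_m$ the Leibniz rule gives $[ea,b]=e[a,b]+(-1)^{|a|}mab$. Substitute this, and the expressions \eqref{homotopy} for $\Delta(eab)$ and $\Delta(ea)$, into $\Phi(ea,b)$. The multiples of $ab$ cancel, which proves (1). In (2) we have \eqref{homotopy}, $\Delta^2=0$ and $\Phi(H',H')=0$, so (1) applies.
\end{proof}

\subsection{Lifting to characteristic zero}

Let $k$ have characteristic $p>0$ and put $\cO=\Z_{(p)}$. Let $\mathbf A$ be a weight graded $\cO$-algebra, free of finite rank. Denote by $\bH$ and $H$ the Hochschild cohomology of $\mathbf A$ and of $\mathbf A\ot k$, or else their parts of non-positive weight.

\begin{Lem}\label{lifting}
Assume that
\begin{itemize}
\item[(a)] each $H_n$ is concentrated in two degrees $d_n$ and $d_n+1$;
\item[(b)] each complex $(\bH_n,e\cdot)$ is exact;
\item[(c)] for some homogeneous $U\in\bH$ of weight $n_0\neq0$, multiplication $U:\bH_n\to\bH_{n+n_0}$ is bijective whenever $\bH_n\neq0$.
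\end{itemize}
Then $H'=\bigoplus_nH_n^{d_n}$ is closed under product and bracket, $e$ is injective on $H'$, and $H=H'\oplus eH'$. If moreover $\bH\ot\mathbb Q$ has a generator, then $H$ is a BV algebra.
\end{Lem}

\begin{proof}
By (a) and universal coefficients, $\bH_n$ is concentrated in degrees $d_n,d_n+1$, and $\bH_n^{d_n}$ is torsion free. By (b), $e:\bH_n^{d_n}\to\bH_n^{d_n+1}$ is bijective. So $\bH=\bH'\oplus e\bH'$ is free, where $\bH'=\bigoplus\bH_n^{d_n}$, and $H=\bH\ot k$.

Let $0\neq a\in\bH_n^{d_n}$. By (c), the degree of $[U,a]$ is below all degrees occurring in $\bH_{n+n_0}$. Thus $[U,a]=0$, while $[U,ea]=-n_0Ua\neq0$. Therefore $\bH'=\ker[U,-]$, which is closed under both operations.

A generator of $\bH\ot\mathbb Q$ may be taken of weight zero, and then it kills $\bH'$ for degree reasons. Hence $[\bH',\bH']=0$ and Lemma~\ref{construction}(2) applies.
\end{proof}

\section{The calculus associated with a bimodule syzygy}

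Let $A$ be a Frobenius algebra and $\theta$ an automorphism. Put $H=HH^*(A)$ and consider the $H$-module
$$M^*=DHH_*(A,A_\theta)=HH^*(A,D(A_\theta)).$$
Suppose that $\theta$ is semisimple. Then $\theta$ acts trivially on $HH_*(A,A_\theta)$, and the twisted Connes operator makes $(H^\theta,HH_*(A,A_\theta))$ a Tamarkin-Tsygan calculus; see \cite{KK} and \cite[Theorem 2.3, Proposition 2.5]{LZZ}. (The operations are defined over $k$ on invariant chains and cochains, so the identities can be checked over $\bar k$.) Transposing, with the usual signs, gives an operator $B$ of degree $-1$ on $M$ such that
\begin{equation}\label{calculus}
B^2=0,\qquad [[B,a],b]=(-1)^{|a|+1}[a,b]\quad\text{on }M\qquad(a,b\in H^\theta).
\end{equation}
The brackets on the left are graded commutators of operators.

\begin{Prop}\label{transport}
Let $\theta$ be semisimple and let $v\in M^d$ satisfy $Hv=M^{\geq d}$ and $B(M^d)=0$. Assume that $\theta=1$ or $\ann(v)=0$. Choose a linear map $\Delta$ of degree $-1$ with $\Delta(a)v=B(av)$. Then $\Phi$ and $\Delta^2$ take values in $\ann(v)$.
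\end{Prop}

\begin{proof}
Since $\theta$ is trivial on $M$, we have $(\theta-1)H\subseteq\ann(v)$. So $H=H^\theta$ in both cases. Evaluating the second identity of \eqref{calculus} at $v$ gives $\Phi(a,b)v=0$. Moreover $\Delta^2(a)v=B^2(av)=0$.
\end{proof}

\begin{Lem}\label{degrees}
Suppose that $\Omega^d_{A^e}(A)\cong D(A_\theta)$, where $d>0$, $\theta$ is arbitrary and (G) holds. Let $v\in M^d$ be the class of the isomorphism. Then $Hv=M^{\geq d}$ and $\ann(v)\subseteq Z(A)\cap A_\ell$. The internal degrees of $M^{d-1}$ lie between $\deg v+\ell$ and $\deg v+2\ell$.
\end{Lem}

\begin{proof}
As $A^e$ is self-injective, multiplication by $v$ identifies $\underline{\mathrm{Hom}}_{A^e}(\Omega^iA,A)$ with $M^{i+d}$ for $i\geq0$. Hence $Hv=M^{\geq d}$, and $\ann(v)$ consists of the bimodule endomorphisms of $A$ that factor through its injective envelope.

Let $X$ be $A$ or $\Omega^d_{A^e}(A)$. It lives in degrees $j,\dots,j+\ell$ for some $j$, with socle in degree $j+\ell$. Since $A^e$ has socle degree $2\ell$, the injective envelope $I$ of $X$ is generated in degree $j-\ell$. So the nonzero homogeneous maps $I\to X$ have degree between $\ell$ and $2\ell$. For $X=A$ this gives the claim on $\ann(v)$. For $X=\Omega^d_{A^e}(A)$, the module $I$ is the term of index $d-1$ in the minimal resolution, and we obtain the claim on $M^{d-1}$.
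\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
If $d=0$, then $M$ is free on $v$ and $M^{-1}=0$. If $d>0$, then (N) gives $Z(A)\cap A_\ell=0$. As $B$ preserves internal degrees, Lemma~\ref{degrees} yields $\ann(v)=0$ and $B(M^d)=0$. In both cases Proposition~\ref{transport} applies.
\end{proof}

\section{The Hochschild cohomology of an orbit algebra}

\subsection{Infinite cyclic coverings}

Let $\cZ$ be a locally bounded category with free morphism modules over a commutative ring $K$. Let $G$ be a group of automorphisms of $\cZ$ with a central element $\nu$. We assume given $G$-invariant forms $\tr:\cZ(x,\nu x)\to K$ such that the pairing $\tr(ab)$ is perfect and $\tr(ab)=\tr(b\,\nu(a))$. For $g\in G$ consider the twisted Hochschild complex
$$C^d(g)=\prod_{x_0,\dots,x_d}\mathrm{Hom}\bigl(\cZ(x_0,x_1)\ot\dots\ot\cZ(x_{d-1},x_d),\ \cZ(x_0,g^{-1}x_d)\bigr).$$
The centraliser of $g$ acts on its cohomology $R(g)$.

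Let $F\in G$ generate an infinite cyclic group acting freely on objects, with finitely many orbits. Put $A=\cZ/\langle F\rangle$ and $H=HH^*(A)$. Choose an integer function $\phi$ on objects with $\phi(Fx)=\phi(x)+1$, and give a morphism $x\to y$ the weight $\phi(y)-\phi(x)$. This grades $A$. Working relative to the vertex idempotents, the Hochschild cochains of weight $-n$ form the complex $C^*(F^n)^F$. The dual $M_{(m)}$ of the weight $m$ part of $HH_*(A)$ is computed by $C^*(F^m\nu^{-1})^F$.

\begin{Lem}\label{cover}
\begin{enumerate}
\item There is a long exact sequence (compare \cite{CR})
$$\cdots\to R^{d-1}(F^n)\xrightarrow{1-F}R^{d-1}(F^n)\xrightarrow{\iota}H^d_{-n}\xrightarrow{\pi}R^d(F^n)\xrightarrow{1-F}\cdots$$
and $ea=\pm\iota\pi(a)$. The same holds for $M_{(m)}$ and $R(F^m\nu^{-1})$.
\item If $F$ has finite order, invertible in $K$, on $R(F^n)$, then $-n$ is regular. If $K$ is a field and $F$ has a Jordan block of size at least two with eigenvalue $1$ on $R(F^n)$, then $-n$ is singular.
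\item The element $g\nu$ acts trivially on $R(g)$.
\item For $m>0$, the operator $B$ on $M_{(m)}$ satisfies $\pi B\iota=\pm(1+F+\dots+F^{m-1})$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Since $F$ permutes the factors of $C^d(g)$ freely, $1-F$ is surjective on cochains. This gives the sequence. View $\phi$ as an element of $C^0(1)$. For an invariant cocycle $a$ we have $(1-F)(\phi\cup a)=\pm a$ and $d(\phi\cup a)=\pm e\cup a$.

(2) In the first case $R=R^F\oplus(1-F)R$, so $\ker e=\ker\pi=\operatorname{im}\iota=\operatorname{im}e$. In the second, choose $a$ with $0\neq\pi(a)\in(1-F)R$. Then $ea=0$, but $a\notin eH$ because $\pi(eH)=0$.

(3) The trace identifies $C^*(g)$ with the dual of the Hochschild chain complex twisted by $g\nu$. The twisted Connes operator is a homotopy between the identity and the twisting automorphism; see \cite{KK} or \cite[Proposition 2.1]{LZZ}. Its transpose therefore satisfies $dB+Bd=1-(g\nu)^{\pm1}$, up to sign.

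(4) Here $g\nu=F^m$, and $B$ commutes with $F$. Write a cocycle as $y=(1-F)y'$. Then $\iota(y)$ is represented by $dy'$, and $Bdy'$ is cohomologous in $C^*(g)$ to $\pm(1-F^{\pm m})y'$. Since $F^m=1$ on $R(g)$, this represents $\pm(1+\dots+F^{m-1})y$.
\end{proof}

\subsection{Zigzag categories}

For the rest of this section $Q$ is one of $\tA_{2m+1}$ ($m\geq1$), $\tD_r$, $\tE_r$. Thus $h$ is even. Let $\sigma_0$ be the opposition involution of $Q$. It is nontrivial exactly for $\tA_{2m+1}$, $\tD_{2m+1}$ and $\tE_6$. In the other cases $h/2$ is odd.

Colour $Q$ bipartitely by $\Z/2$. Form the quiver with vertices $(x,i)$, where $x$ is a vertex of $Q$ and the \emph{level} $i\in\Z$ has the colour of $x$. It has an arrow $(x,i)\to(y,i+1)$ whenever $x$ and $y$ are adjacent. Put
$$\nu(x,i)=(x,i+2),\quad G=\langle\nu\rangle\times\mathrm{Aut}(Q),\quad\mu=\nu^{h/2}\sigma_0,\quad\gamma=\mu\nu^{-1}.$$
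The paths $x\to y\to\nu x$ starting at an object $x$ form its \emph{mesh}. In the category $\cZ$ all paths of a mesh equal one morphism $\omega_x$, of trace $1$, and all other paths of length at least two vanish. In the quadratic dual $\Pi$, the mesh category, the paths of each mesh sum to zero.

For $s\geq1$ and $\sigma\in\mathrm{Aut}(Q)$ of order $t$, put $F=\nu^s\sigma$ and
$$A(Q,s,\sigma)=\cZ/\langle F\rangle .$$
Over $k$, the category $\cZ$ is the repetitive category of the bipartite path algebra of $Q$, and $A(Q,s,\sigma)$ has type $(Q,s,t)$. By Lemma~\ref{cover}(3),
\begin{equation}\label{action}
\nu=F^{-n}\quad\text{and}\quad\sigma=F^{1+sn}\qquad\text{on }R(F^n).
\end{equation}

We use the following results of \cite{BBK}, stated on universal covers.
\begin{itemize}
\item[(K1)] Paths of length greater than $h-2$ vanish in $\Pi$. The module $\Pi(x,\gamma x)$ has rank one, and composition pairs $\Pi(x,y)$ perfectly with $\Pi(y,\gamma x)$. If $z$ lies between $2$ and $h-2$ levels above $x$, then
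$$0\to\Pi(\nu x,z)\to\textstyle\bigoplus_{x\to y}\Pi(y,z)\to\Pi(x,z)\to0$$
is exact, and so is its left-right mirror image.
\item[(K2)] The Koszul complex $P_d=\cZ\ot D\Pi_d\ot\cZ$, $0\leq d\leq h-2$, begins the minimal bimodule resolution of $\cZ$. The next syzygy $W\subset P_{h-2}$ is freely generated, on either side, by elements $w_x\in W(x,\mu x)$.
\end{itemize}
These hold over every field, with dimensions independent of the field. Hence all modules involved are free over $\Z$, and the pairings and exact sequences exist over $\Z$.

A function on arrows, with values in an abelian group, which is constant on the paths of each mesh is a coboundary. Indeed a potential exists on two consecutive levels because $Q$ is a tree, and it extends level by level. We can therefore adjust signs so that $aw_y=w_x\mu(a)$ for all arrows $a:x\to y$. Likewise there are isomorphisms $\tr':\Pi(x,\gamma x)\to\Z$ with $\tr'(au)=\tr'(u\gamma(a))$. Both families are unique up to a global sign, so $G$ acts on them by signs. Let $\chi:G\to\{\pm1\}$ describe the action on $(w_x)$.

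The resolution continues with $P_{d+h-1}=P_d\ot_\cZ W$. We call the complex computing $R(g)$ from $P_*$ the \emph{small complex} of $g$. If $g$ does not lower levels, the small complex of $g\mu$ is that of $g$, shifted by $h-1$ and twisted by $\chi$. In particular
\begin{equation}\label{period}
R^{*+h-1}(g\mu)\cong R^*(g)\ot\chi .
\end{equation}
Since $\mu^{2st}=F^{th}$ and $\chi^2=1$, we also get a periodicity class $U\in H_{-th}$ for which
\begin{equation}\label{unit}
U:H_{-n}\to H_{-n-th}\ \text{ is bijective for all }n\geq0 .
\end{equation}

\begin{Lem}\label{smallcomplex}
Let $\sigma'\in\mathrm{Aut}(Q)$.
\begin{enumerate}
\item For $g=\nu^j\sigma'$ with $0\leq j\leq h/2-2$, the small complex is
$$\prod_x\Pi(x,gx)\to\prod_{x\to y}\Pi(x,gy)\to\prod_x\Pi(x,g\nu x),$$
in degrees $2j,2j+1,2j+2$. Its differentials are $(d\eta)(a)=a\eta_y-\eta_xg(a)$ and $(df)_x=\sum(af(a')+f(a)g(a'))$, summed over the paths $aa'$ of the mesh of $x$. Restriction to the objects and arrows in two consecutive levels is a quasi-isomorphism onto a complex with two terms.
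\item The small complex of $\gamma\sigma'$ lies in degrees $h-2,h-1$, and $R(\gamma\sigma')$ lies in degree $h-2$. Up to a twist by $\chi$, it is the module of functions $f$ on the $\sigma'$-fixed objects satisfying
$$f(x)+\textstyle\sum_{x\to y}f(y)+f(\nu x)=0,$$
where $x$ and $y$ are fixed by $\sigma'$. Such a function is freely determined by its values on two consecutive levels.
\end{enumerate}
\end{Lem}

\begin{proof}
The terms are found by comparing lengths, as morphisms of $\cZ$ have length at most two. The differentials in (1) are those of the Koszul complex. Restrict that complex to the objects, arrows and meshes inside an interval of levels. When one level is added, the kernel of the restriction map is a product of the exact sequences in (K1). So the whole complex is an inverse limit along surjective quasi-isomorphisms, which proves (1).

For (2), let $b:x\to y$ run through the path basis of $\cZ(x,-)$, with dual basis $b^*:y\to\nu x$. Comparing coefficients in $aw_y=w_x\mu(a)$ gives $w_x=\sum_b b\ot\kappa_y\ot\gamma(b^*)$, where $\kappa_y\in D\Pi(y,\gamma y)$ depends only on $y$. It is a generator, because $P_{h-2}$ is the injective envelope of $W$ over every field. Both terms of the small complex are now functions on the fixed objects, and the differential is the displayed expression. The remaining assertions follow by solving recursively in both directions.
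\end{proof}

Part (1) gives $R(1)=K$, so that $H_0=K\oplus Ke$. By comparing lengths, there are no positive weights if $s\geq2$. If $s=1$, the only positive weight is $1$, and $H_1$ is spanned by the loops $\omega_x$ at the $\sigma$-fixed vertices. Thus
\begin{equation}\label{socle}
\text{if }s=1,\text{ then }0\neq H_1\subseteq H^0,\text{ and the weight }1\text{ is singular.}
\end{equation}

\subsection{Vanishing of the extreme degrees}

We now work over $k$. For $g=\nu^j\sigma'$ with $j>0$, let $L(g)$ be the quotient of $\bigoplus_x\Pi(x,gx)$ by the \emph{rotation} relations $au=u\,g(a)$, where $a$ is an arrow. Call $g$ \emph{void} if $L(g)$ has no nonzero quotient on which $\nu$ acts as $1$ or as $-1$.

For $n\geq0$ we write from now on
\begin{equation}\label{notation}
F^n=g\mu^q,\qquad g=\nu^j\sigma^n\sigma_0^q,\qquad 0\leq j=sn-qh/2<h/2,\qquad\delta=2sn-q .
\end{equation}

\begin{Lem}\label{extreme}
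If $j=h/2-1$, then $H_{-n}$ lies in degrees $\delta,\delta+1$. Otherwise it lies in degrees $\delta,\delta+1,\delta+2$. In that case $H_{-n}^{\delta+2}=0$ if $g\nu$ is void, and $H_{-n}^\delta=0$ if $g^{-1}\gamma$ is void.
\end{Lem}

\begin{proof}
The space $H_{-n}$ is computed by the $F$-invariants of the small complex of $g$, shifted and twisted by $\chi^q$. This gives the degrees. After changing the sign of the paths starting in odd levels, $H_{-n}^{\delta+2}$ becomes a quotient of $L(g\nu)$. The space $H_{-n}^\delta$ consists of natural transformations $\eta:1\to g$ of $\Pi$. By (K1), the rule $u\mapsto\tr'(\eta_xg(u))$ identifies natural transformations $1\to g$ with linear forms on $L(g^{-1}\gamma)$. These identifications commute with $\nu$ up to sign. Finally, $\nu$ acts unipotently on $H_{-n}$, by \eqref{action} and Lemma~\ref{cover}(1).
\end{proof}

In type $\tD_r$ let $\sigma_1$ exchange the two short leaves, so that $\sigma_0=\sigma_1^r$. For $r=4$ any two leaves may be chosen. Part (3) below is contained in the computations of \cite{MOV,Sch}; we include a direct proof.

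\begin{Lem}\label{void}
Let $0<j<h/2$. The following elements are void:
\begin{enumerate}
\item $\nu^j$ in type $\tA$;
\item $\nu^j\sigma_1^{j+1}$ in type $\tD$;
\item $\nu^j$ in type $\tE$, if $j$ is odd and nonzero in $k$;
\item $\nu^4$ and $\nu^4\sigma_0$ in type $\tE_6$.
\end{enumerate}
\end{Lem}

\begin{proof}
View paths as walks in $Q$. A closed walk can be \emph{pushed} towards a given vertex as follows. Choose a furthest vertex $y$ of the walk. After a rotation the walk contains a backtrack $x\to y\to x$. Replace it by minus the sum of the other backtracks at $x$. Pushing repeatedly towards an end vertex proves (1). It also kills any closed walk confined to one leg of $Q$.

In types $\tD$ and $\tE$ let $o$ be the branch vertex. Pushing towards $o$ shows that a walk from $o$ to $o$ is a polynomial in the three backtracks $a,b,c$ at $o$. They satisfy $a+b+c=0$.

(2) By pushing and rotating, it suffices to treat walks starting at a short leaf $l$. Let $a,b$ pass through $l,\sigma_1l$, so that $a^2=b^2=0$. Eliminate $c$. A nonzero monomial walk of length $2j$ from $l$ to a short leaf consists of the step to $o$, the word $bab\cdots$ of length $j-1$, and a step to the short leaf not visited last. It ends at $\sigma_1^jl$. Hence $L(\nu^j\sigma_1^{j+1})=0$.

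(3) In type $\tE_r$ we have $a^2=b^3=c^{r-3}=0$. A full rotation shows that $\nu^j=1$ on $L(\nu^j)$. As $j$ is odd, we need only consider the quotient on which $\nu=1$. It is spanned by cyclic words in $a,b$, and $a^j,b^j,c^j$ vanish in it. So it is spanned by cyclic words in $X=ab$ and $Y=ab^2$.

There is no such word for $j=1$. For $j=3,5,7$ there is exactly one, and $0=(a+b)^j$ is $j$ times that word. For $j=9,11,13$ we are in type $\tE_8$, where
$$0=(a+b)^5=ababa+abab^2+ab^2ab+babab+bab^2a+b^2aba+b^2ab^2 .$$
Multiply this on the left and right by the pairs $(a,a)$, $(ab,a)$, $(ab^2,a)$ and $(ab^2,b^2)$. We obtain the following relations inside longer cyclic words in $X,Y$:
$$X^3+Y^2=0,\quad X^2Y+XYX+YX^2=0,\quad YXY+Y^2X=0,\quad YX^2Y=0 .$$
For $j=9$ they give $Y^3=-X^3Y$ and $3X^3Y=0$. For $j=11$ they give $XY^3=-X^4Y$ and $3X^4Y=2XY^3=0$. For $j=13$ they give $X^5Y=XYXY^2=-X^2Y^3=0$. These are all the cyclic words of those lengths.

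(4) In $L(\nu^4)$ every word rotates to zero or to $abab$. The relation $0=a(a+b)^3=abab+ab^2a$ kills the latter too. The space $L(\nu^4\sigma_0)$ is spanned by walks from $o$, and its linear forms correspond to natural transformations $\eta:1\to\nu$. At an object over $o$ write $\eta=\lambda a+\lambda'b$. The words $ab,ba,b^2$ are linearly independent. So naturality along $a$ forces $\lambda'=0$, and naturality along $b$ forces $\lambda=0$.
\end{proof}

\section{Proof of the main result}

\subsection{Reduction to representatives}

The Gerstenhaber algebra $HH^*(A)$ is a derived invariant \cite{Ke}. By \cite{As}, the non-standard algebras in Theorem~\ref{main} are derived equivalent to symmetric ones, to which \cite{Tr} applies. Two standard algebras are derived equivalent exactly when they have the same type, and the types are
$$(\tA_r,s/r,1),\qquad(\tD_{3m},s/3,1)\ \ (m\geq2,\ 3\nmid s),$$
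$$(\tA_{2m+1},s,2),\ \ (\tD_r,s,1),\ \ (\tD_r,s,2),\ \ (\tD_4,s,3),\ \ (\tE_r,s,1),\ \ (\tE_6,s,2).$$
All representatives used below are defined over $\Z$ and have a Nakayama automorphism of finite order. Thus \cite{LZZ} settles $p=0$, and it provides the rational generator required in Lemma~\ref{lifting}. Assume $p>0$.

We begin with the second line, represented by the algebras $A=A(Q,s,\sigma)$. Their Nakayama automorphism has order $st$, so we may assume $p\mid st$. There are four cases.
\begin{itemize}
\item[I.] Either $p\nmid h$; or $p=2$ and $\sigma_0=1$; or $p=2$, $\sigma=\sigma_0\neq1$ and $s+h/2$ is odd.
\item[II.] $p\mid h$, $p\mid s$, $p\nmid t$, and $\sigma_0\neq1$ if $p=2$.
\item[III.] $p=2$, $\sigma=\sigma_0\neq1$ and $s+h/2$ is even.
\item[IV.] $p=t=3$.
\end{itemize}

\subsection{Case I}

In the finite abelian group $\langle\nu,\sigma,\sigma_0\rangle/\langle F\rangle$ we have, respectively, $\mu^2=\nu^h$, $\mu=\nu^{h/2}$ or $\mu=\nu^{h/2-s}$. In each case the exponent of $\nu$ is prime to $p$. So there is $q>0$, even if $p$ is odd, such that $\theta=\mu^q\nu$ has order prime to $p$ on $A$. Since $\chi^q=1$ in $k$, we have $\Omega^{q(h-1)}_{A^e}(A)\cong D(A_\theta)$. If $s\geq2$, Theorem~\ref{general} applies with the length grading.

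If $s=1$, then $p=t=2$, and there are two possibilities.

\emph{Suppose that $\sigma_0=1$, so that $Q=\tD_{2m}$.} The integer $n=h/2-1$ is even and $F^n=\gamma$. Work over $\mathbb F_2$. By Lemma~\ref{smallcomplex}(2), $\sigma$ acts on $R=R(\gamma)$ by exchanging two coordinates. The line $(\sigma-1)R$ is stable under $\nu$, hence fixed by it. Moreover $\nu$ has odd order on $R$, since $\nu^{h/2}=\gamma\nu$ acts trivially. It follows that $\sigma$ is a nontrivial involution on the direct summand $R^\nu$, where $F=\sigma$. So the even weight $-n$ is singular. By \eqref{socle} and Lemma~\ref{obstruction}, $H$ has no generator. This is exception (i).

\emph{Suppose that $\sigma=\sigma_0$ and $h/2$ is even.} Then $\mu\nu=F^m$, where $m=h/2+1$ is odd. We may take $q=1$ and $\theta=1$, and the class $v$ of Lemma~\ref{degrees} spans $M^{h-1}_{(m)}$. That lemma gives $Bv=0$ and $\ann(v)\subseteq H_1$.

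Let $z\in H_1$. Then $zv\in M^{h-1}_{(h/2)}$, and $F^{h/2}\nu^{-1}=\gamma\sigma$. As $R(\gamma\sigma)$ lies in degree $h-2$, we can write $zv=\iota(f)$, and $\pi$ is injective on $M^{h-2}_{(h/2)}$. The fixed subgraph of $\sigma$ is $\tA_i$, where $i=1$, $r-2$ or $2$ for $Q$ of type $\tA$, $\tD_r$ or $\tE_6$. In each case $i+1$ divides $h/2$. The recursion in Lemma~\ref{smallcomplex}(2) says that $F$ acts on $R(\gamma\sigma)$ as a Coxeter transformation of $\tA_i$. Its characteristic polynomial is $1+T+\dots+T^i$. Hence $1+F+\dots+F^{h/2-1}=0$, and $B(zv)=0$ by Lemma~\ref{cover}(4).

Proposition~\ref{transport} now applies, with $\Delta$ of weight zero. Lemma~\ref{cover}(4) also gives $B(ev)=mv=v$, so $\Delta(e)=1$. Both $\Delta^2$ and $\Phi$ preserve weights and take values in $H_1\subseteq H^0$. Thus $\Delta^2=0$, and the only values of $\Phi$ left to examine are
$$\Phi(e,z)=-\Delta(e)z-[e,z]=-2z=0 .$$
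So $\Delta$ is a BV operator.

\subsection{Case II}

There are no positive weights. We apply Lemma~\ref{lifting} to the $\cO$-form of $A$. Condition (c) is \eqref{unit}. By \eqref{action}, $F^{t(1+sn)}=1$ on $R(F^n)$, and the exponent is prime to $p$. This gives (b). For (a), in the notation \eqref{notation}, it suffices to show for $j\leq h/2-2$ that one of
$$g\nu=\nu^{j+1}\sigma^n\sigma_0^q,\qquad g^{-1}\gamma=\nu^{h/2-1-j}\sigma^{-n}\sigma_0^{q+1}$$
is void. We use Lemma~\ref{void}.

In type $\tA$ one of them is a power of $\nu$. In type $\tD$ we have $t\leq2$, and the product of the two elements is $\nu^{r-1}\sigma_1^r$. So for one of them the exponents of $\nu$ and $\sigma_1$ have odd sum.

In type $\tE$, the prime $p$ divides $s$ and $h/2$, hence $j$. Both exponents of $\nu$ are therefore prime to $p$. For $\tE_7$ and $\tE_8$ one of them is odd, because their sum $h/2$ is odd. For $\tE_6$ one of the two elements is a power of $\nu$, and its exponent is odd if $j$ is even. The only other possibility is $p=j=3$, and then $g\nu$ is void by Lemma~\ref{void}(4). Thus $H$ is a BV algebra.

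\subsection{Case III}

Here $g=\nu^j\sigma_0^{n+q}$ and $j\equiv(n+q)h/2\pmod2$. In types $\tD$ and $\tE$, both $h/2$ and $j$ are even. For $j\leq h/2-2$, Lemma~\ref{void} shows that $g\nu$ is void if $n+q$ is even, and that $g^{-1}\gamma$ is void if $n+q$ is odd. If $j=h/2-1$, then $n+q$ is even. Since $\delta\equiv q\pmod 2$, condition (a) of Lemma~\ref{lifting} holds for $H_{\leq0}$, with
\begin{equation}\label{parity}
d_{-n}\equiv n\pmod2 .
\end{equation}

For (b) we must choose the lift suitably. Work over $\cO$. By \eqref{period} and Lemma~\ref{cover}(3), $\mu$ acts on $R(F^n)$ as $\chi(F^n\mu\nu)$. Taking $n=0$ gives $\chi(\mu\nu)=1$, so $\mu$ acts as $\chi(F)^n$. Write $F=\nu^i\mu$, where $i=s-h/2$ is even. On $R(F^n)$ the operator $F_n=\chi(F)^nF$ equals $\nu^i$. The relation $F^n\nu=1$ gives $\nu^{in+1}=\pm1$. Hence $F_n^{in+1}=1$, and $F_n$ has odd order.

If $\chi(F)=1$, this proves (b). If $\chi(F)=-1$, regard the $\cO$-form as a superalgebra, with parity given by the weight. Its Hochschild operations acquire Koszul signs, which disappear modulo $2$. Multiplying the component of a cochain at $(x_0,\dots,x_d)$ by $(-1)^{n\phi(x_0)}$ identifies its complex of weight $-n$ with $C^*(F^n)^{F_n}$. The proofs of Lemma~\ref{cover}(1),(2) apply with $F_n$ in place of $F$, so (b) holds. Condition (c) persists because $th$ is even. The proof of the first assertion of Lemma~\ref{lifting} is unaffected by Koszul signs.

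We obtain $H_{\leq0}=H'\oplus eH'$, with $H'$ closed under both operations. By \eqref{parity} and \eqref{socle}, $H'$ is the part of $H$ where degree plus weight is even. The bracket of two such elements is odd, so $[H',H']=0$. Lemma~\ref{construction}(2), with $c=-1$, gives a BV operator on $H_{\leq0}$. This is all of $H$ if $s\geq2$.

If $s=1$, extend $\Delta$ by zero on $H_1$. Then \eqref{homotopy} still holds. For $z\in H_1$ and $a\in H'$, parity gives $\Phi(z,a)\in H'$, while $e\Phi(z,a)=-\Phi(ez,a)=0$. So $\Phi(z,a)=0$, and then $\Phi(z,ea)=0$. Finally $\Phi(H_1,H_1)=0$ for degree reasons. Thus $H$ is a BV algebra.

\subsection{Case IV}

Now $Q=\tD_4$ and $\mu=\nu^3$. Let $\Lambda=\cO^3/\cO(1,1,1)$, with $\sigma$ permuting the coordinates cyclically. For $\sigma'=\sigma^{\pm1}$ we have, over $\cO$,
$$R(1)=\cO,\qquad R(\sigma')=\Lambda,\qquad R(\nu\sigma')=\Lambda,\qquad R(\nu^2\sigma')=\cO,$$
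in degrees $0,1,2,4$ respectively. The last equality is Lemma~\ref{smallcomplex}(2). For the middle two, apply Lemma~\ref{smallcomplex}(1) to three arrows $l\to o$ from the leaves to the branch vertex. For $\sigma'$ the complex is the diagonal map $\cO\to\cO^3$. For $\nu\sigma'$ each map $\Pi(l,\nu\sigma'l)\to\Pi(l,\nu o)$ is bijective, which leaves $\Pi(o,\nu o)=\Lambda$. These modules are free, so the result commutes with base change.

On $\Lambda\ot\mathbb F_3$ the element $\sigma$ is a unipotent Jordan block of size two. Whenever $R(F^n)=\Lambda$, the operator $F$ commutes with this block, and $F^{1+sn}=\sigma$. So $F$ is a Jordan block of size two with eigenvalue $\pm1$. For even $n$ the eigenvalue is $1$, and $-n$ is singular.

If $3\mid s$, the weights $-2$ and $-4$ are therefore singular. If $s=1$, the weights $-4$ and $1$ are singular. Lemma~\ref{obstruction} gives exception (ii).

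Suppose that $s\geq2$ and $3\nmid s$. Then $R(F^n)$ lies in degree $\delta$. It is $\Lambda$ if $j=1$, and $\cO$ if $j=0,2$. Give a class of degree $d$ and weight $-n$ the \emph{index} $3d-5sn$. The two degrees $\delta,\delta+1$ of $H_{-n}$ have indices $j$ and $j+3$. Indices add under products, and $\Phi$ lowers their sum by $3$. Write $\bH$ for the cohomology over $\cO$. Lemma~\ref{cover}(1) gives the following.
\begin{itemize}
\item For $j=0,2$ we have $F=\pm1$ on $R(F^n)$. So $\bH_{-n}$ is free, and $e$ maps index $j$ bijectively to index $j+3$, over $\cO$ and over $k$.
\item For $j=1$ we have $\Lambda^F\subseteq\Lambda^\sigma=0$. So $\bH$ is zero in index $1$ and torsion in index $4$. Since $F$ is a Jordan block modulo $3$, the class $e$ acts by zero on $H_{-n}$.
\end{itemize}

Put $c=s^{-1}\in k$. Define $\Delta(ea)=(c-n)a$ for $a\in H_{-n}$ of index $0$ or $2$, and let $\Delta$ vanish in indices $0,1,2,4$. Then $\Delta^2=0$. Equation \eqref{homotopy} holds, because $n=c$ in $k$ when $j=1$. By Lemma~\ref{construction}(1), we need only check $\Phi(a,b)=0$ when both indices lie in $\{0,1,2,4\}$.

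If $a$ has index $1$, then $ea=0$, so $e\Phi(a,b)=0$. The index of $\Phi(a,b)$ is negative, $0$ or $2$, whence $\Phi(a,b)=0$.

If both indices are even, then $\Phi(a,b)=\pm[a,b]$. By universal coefficients, $a$ and $b$ lift to $\bH$. The bracket of the lifts has odd index, and it vanishes if that index is at most $1$. If the index is $3$ or $5$, one of the lifts has index $4$ and is torsion, whereas $\bH$ is torsion free in indices $3$ and $5$. So $[a,b]=0$, and $\Delta$ is a BV operator.

\subsection{The types $(\tA_r,s/r,1)$}

This case is due to \cite{BIKLZ}; here is a proof by the present methods. Let $\cZ$ be the path category of $\cdots\to0\to1\to\cdots$ modulo paths of length $N=r+1$, and let $\rho$ be the shift. Then $\nu=\rho^{N-1}$, and the representative is $A=\cZ/\langle F\rangle$ with $F=\rho^s$. By \cite{LZZ} we may assume $p\mid s$ and $s\nmid N-1$, so that (N) holds. In the standard resolution \cite{EH}, the terms $P_{2q}$ and $P_{2q+1}$ are generated in lengths $qN$ and $qN+1$, and $\Omega^{2q}_{A^e}(A)\cong D(A_\theta)$ with $\theta=\rho^{qN}\nu$.

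If $p\nmid N$, choose $q>0$ so that $\theta$ has order prime to $p$, and apply Theorem~\ref{general}.

If $p\mid N$, write $sn=qN-i$ with $0\leq i<N$. Then $p\mid i$, so $i\neq N-1$. The complex computing $R(F^n)$ is zero for $q<0$. For $q\geq0$ it is $\prod_\Z K\xrightarrow{1-\rho}\prod_\Z K$, in degrees $2q,2q+1$. Thus $R(F^n)=K$ with trivial action, and Lemma~\ref{lifting} applies, with $U$ a periodicity class.

\subsection{The types $(\tD_{3m},s/3,1)$}

The universal cover $\cZ$ of Asashiba's representative \cite{As,As2} has objects $(i,j)$, where $i\in\Z$ and $1\leq j\leq m$. Its arrows are
$$(i,1)\xrightarrow{\beta}(i+1,1),\qquad(i,1)\xrightarrow{\alpha}\cdots\xrightarrow{\alpha}(i,m)\xrightarrow{\alpha}(i+2,1).$$
Put $\deg\alpha=2$ and $\deg\beta=m$. The relations are $\beta^2=\alpha^m$ starting at $(i,1)$, $\alpha^2=0$ through $(i,1)$, and the vanishing of all paths of degree above $\ell=3m$. With $\rho(i,j)=(i+1,j)$ we have $\nu=\rho^3$, and $A=\cZ/\langle F\rangle$ with $F=\rho^s$. We may assume $p\mid s$. Then $p\neq3$, $s\geq2$, and (N) holds. The algebra $A'=\cZ/\langle F^3\rangle$ has type $(\tD_{3m},s,1)$, so $HH^*(A')$ is already known to be BV. We transfer its operator to $A$.

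On the stable Auslander-Reiten quiver $\Z\tD_{3m}$ of $\cZ$, the shift $\rho$ acts as $\tau^{\pm(2m-1)}$ and $\Omega^2$ acts as $\tau^h$, where $h=6m-2$. So $\Omega^{4m-2}$ translates each simple module by $\rho^h$. By \cite[Theorem 1.4]{GSS}, in its graded form (compare the proof of \cite[Theorem 3.7]{Du}), the corresponding bimodule syzygy is $\cZ(-,\rho^{-h}-)$ up to an automorphism rescaling the arrows. Such an automorphism is inner, because the relations $\beta^2=\alpha^m$ fill all cycles of the underlying graph.

The resulting bimodule isomorphism is unique up to a scalar. So $\rho$ multiplies it, and its nonzero class $u\in R(\rho^h)$, by some $\lambda\in k$. Lemma~\ref{cover}(3) gives $\lambda^{h+3}=1$. Thus $u^{h+3}\in R(\rho^w)$ comes from a $\rho$-invariant isomorphism, where $w=h(h+3)$ is prime to $3$. Its $s$-th power descends to a periodicity class $U\in H_{-w}$ of even degree.

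Multiplication by $u^{h+3}$ identifies $R^d(\rho^i)$ equivariantly with a shift of $R(\rho^{i+w})$ for $d>0$. Applying Lemma~\ref{cover}(3) to both sides shows that $\rho^w=1$ on $R^d(\rho^i)$. Also $R^0(F^{3n})$ is $k$ for $n=0$ and zero otherwise. Hence $F^w$ is unipotent on $HH^*(A')$. As $F^3=1$ there and $p\neq3$, the element $F$ acts trivially. The $F$-invariant cochains of $A'$ are the cochains of $A$ of weight divisible by $3$. Therefore
$$H^{(3)}:=\textstyle\bigoplus_nH_{3n}\cong HH^*(A')$$
as Gerstenhaber algebras. Let $\Delta_0$ be a BV operator on $H^{(3)}$.

The class $U^p$ has zero bracket with everything. So does $V=U^{p^2}$, and $\Delta_0(V^3)=\Delta_0((U^{3p})^p)=0$. Thus $\Delta_0$ commutes with multiplication by $V^3$. By Lemma~\ref{degrees}, with $\theta=\nu$, the map $V:H^d\to H^{d+|V|}$ is bijective for all $d\geq0$. For $a\in H^d_n$ choose $i\geq0$ with $V^ia\in H^{(3)}$, and define $\Delta(a)$ by
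$$V^i\Delta(a)=\Delta_0(V^ia).$$
This does not depend on $i$.

For $d=0$ we must check that the right side vanishes. A nonzero central element has weight $n$ with $0\leq sn<3$. So it is a scalar, or $s=2$ and $n=1$. Scalars cause no difficulty. In the other case Lemma~\ref{degrees} shows that the weights of $H^{i|V|-1}$ are $\mathrm{wt}(V^i)+n'$ with $3\leq2n'\leq6$. None of them is divisible by $3$, since $\mathrm{wt}(V^i)+1$ is. So the right side is zero.

The map $\Delta$ preserves weights modulo $3$. After multiplication by a power of $V$, the identities $\Phi=0$ and $\Delta^2=0$ become those of $\Delta_0$. Hence $\Delta$ is a BV operator, and Theorem~\ref{main} is proved.\qed

\section{Examples}

\begin{Ex}\label{small}
Take the quiver with vertices $o,1,2,3$ and arrows $a_i:o\to i$ and $b_i:i\to o$. For a permutation $\sigma$ of $\{1,2,3\}$ impose the relations
$$a_1b_1=a_2b_2=a_3b_3,\qquad b_ia_j=0\quad\text{if }j\neq\sigma(i).$$
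This defines a Frobenius algebra $A$ of dimension $14$ and type $(\tD_4,1,t)$, where $t$ is the order of $\sigma$. By Theorem~\ref{main}, $HH^*(A)$ is a BV algebra if and only if $p\neq t$.

For $p=t=2$ we have $\mu\nu=\nu^4=1$ on $A$, so $\Omega^5_{A^e}(A)\cong DA$. All hypotheses of Theorem~\ref{general} hold except (N), which therefore cannot be omitted. The algebra is periodic and Calabi-Yau Frobenius, so its stable Hochschild cohomology is BV by \cite[Theorem 2.3.64]{ES}. Thus that theorem does not extend to ordinary Hochschild cohomology.
\end{Ex}

\begin{Ex}\label{domestic}
Let $p$ be odd. Consider the quiver with vertex set $\Z/p$ and arrows $x_i,y_i:i\to i+1$, bound by $x^2=y^2=xy+yx=0$. This algebra is self-injective, special biserial and domestic, and its centre is $k$.

The derivations $X=x\partial_y$, $Y=y\partial_x$ and $[X,Y]=x\partial_x-y\partial_y$ are linearly independent in $HH^1$. On the Koszul resolution, $X\cup Y$ kills $x\ot x$ and $y\ot y$, and sends $x\ot y+y\ot x$ to $\pm xy$. Up to sign this is the coboundary of $x_i\mapsto ix_i$, $y_i\mapsto0$, which is well defined in characteristic $p$. A generator would therefore give
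$$[X,Y]=-\Delta(X)Y+X\Delta(Y)\in kX+kY,$$
a contradiction. So for $p\geq5$, where Theorem~\ref{main} has no exceptions, finite type cannot be replaced by domestic type.
\end{Ex}

The question raised in \cite{LZZ} for the representation-infinite algebra $\Lambda_{10}$ in characteristic two is not decided here.

\end{document}
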